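\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Mc}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uo}{u^{\rm old}}
\newcommand{\un}{u^{\rm new}}
\newcommand{\uh}{u^{\rm hi}}

\begin{document}

\title[The wave-Klein-Gordon model at critical decay]{Global stability for the wave-Klein-Gordon model.\\ The critical rates of spatial decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LeFloch and Ma proved global existence for a quasilinear wave-Klein-Gordon model of self-gravitating massive fields when the data are small and compactly supported. We determine how much spatial decay the stability of this model requires. Global existence and decay hold when the Klein-Gordon data are small in a Sobolev space with weight $\la x\ra^{1/2}$, endpoint included, and the wave data are small with weight $\la x\ra^{s}$, $s>1$. No angular regularity is assumed. Both exponents are optimal. Below the first one, small data can remain bound by their own field well beyond the dispersion time. Below the second one, arbitrarily small data can produce arbitrarily large second derivatives. The proof combines a Schur test on light cones, a normal form, and a transport estimate along timelike rays, and uses Lorentz boosts to first order only.
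\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The global existence problem for slowly decaying data}

This paper concerns the system
\begin{equation}\label{sys}
-\Box u=Q(v,v),\qquad Kv+u\,\Hc v=0
\end{equation}
in $\RR^{3+1}$, where $\Box=-\del_t^2+\Delta$ and
$$
K:=-\Box+1,\qquad Q(\phi,\psi):=P^{\alpha\beta}\del_\alpha\phi\,\del_\beta\psi+R\phi\psi,\qquad \Hc:=H^{\alpha\beta}\del_\alpha\del_\beta+H_0 .
$$
The coefficients are arbitrary real constants, with $P^{\alpha\beta}$ and $H^{\alpha\beta}$ symmetric. The mass has been scaled to $1$, and the data are
\begin{equation}\label{data}
(u,\del_tu,v,\del_tv)|_{t=1}=(u_0,u_1,v_0,v_1),\qquad u_0\in L^6(\RR^3).
\end{equation}
The system models the Einstein-Klein-Gordon equations in wave coordinates \cite{LM,Wang}. The closest earlier results are the following.

\begin{itemize}
\item {\bf Compact support.} LeFloch and Ma \cite[Theorem 1.1]{LM} proved global existence (with $H_0=0$) for data supported in the unit ball and small in $H^{N+1}\times H^N$, $N\ge8$. Chen and Lindblad \cite{CL} described the asymptotics of such solutions.

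\item {\bf Weighted data.} Ionescu and Pausader \cite{IP} removed the support condition and proved modified scattering. They assume $70$ derivatives and three vector fields, which amounts to the weight $\la x\ra^3$ on the Klein-Gordon data. LeFloch and Ma \cite{LM2} also treated non-compact data, by commuting with boosts and rotations to high order.

\item {\bf The Newtonian limit.} For the Hartree equation with Coulomb potential, Hayashi, Naumkin, and Ozawa \cite{HNO} proved small data modified scattering with weights $\la x\ra^\sigma$, $\sigma>1/2$.
\end{itemize}

Our objective is to find the weakest weights under which \eqref{sys} is stable.

\subsection{Main results for the model}

We write $w:=(\nabla u_0,u_1)$, and $u^0$ for the free wave with data $(u_0,u_1)$.

\begin{theorem}[Global existence at critical decay]\label{main}
There is an absolute integer $N_0$ with the following property. Let $1<s\le3/2$ and $\nu>0$, and assume that
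$$
\text{\rm(I)}\quad \sigma=1/2,\ N\ge N_0,\qquad\text{or}\qquad \text{\rm(II)}\quad \sigma=1,\ N\ge8 .
$$
There exist $\vep_0,C>0$ such that, if
\begin{equation}\label{small}
\|\la x\ra^{2-s}w\|_{L^2}+\|\la x\ra^{s}\nabla w\|_{H^{N-1}}+\|\la x\ra^\sigma(v_0,v_1)\|_{H^{N+1}\times H^N}\le\vep\le\vep_0,
\end{equation}
then \eqref{sys}--\eqref{data} has a unique global solution with $(\del u,v,\del v)\in C([1,\infty);H^N)$. For all $t\geq1$,
\begin{equation}\label{concl}
\begin{gathered}
\|(v,\del v)(t)\|_{H^{N-1}}\le C\vep,\qquad \|(v,\del v)(t)\|_{H^N}\le C\vep t^\nu,\qquad \|v(t)\|_{L^3}\le C\vep t^{-1/2},\\
|\del u|\le C\vep t^{-1},\qquad |u-u^0|\le C\vep^2t^{-1}.
\end{gathered}
\end{equation}
\end{theorem}

The wave part of \eqref{small} is controlled by $\|\la x\ra^sw\|_{H^N}$, so any weight $s>1$ suffices. Case (I) is the main result; the integer $N_0$ is large and has not been optimized. Case (II) contains the theorem of \cite{LM} at the same regularity. With $s=3/2$ it also contains the global existence statement of \cite{IP}, whose hypotheses imply \eqref{small} by interpolation.

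The next two theorems show that neither exponent can be lowered.

\begin{theorem}[Bound states for $\sigma<1/2$]\label{bound}
Assume the attractive sign $(P^{00}+R)(H^{00}-H_0)>0$. There exist a positive Schwartz function $\Psi$ and $c>0$ such that, for all large $\kappa$, the solution with data $u_0=u_1=v_1=0$, $v_0=\kappa^{-2}\Psi(x/\kappa)$ exists for $t\le c\kappa^2\log\kappa$ and satisfies there
$$
\big\|v(t)-v_0\cos\big(\omega(t-1)\big)\big\|_{H^4}\le C\kappa^{-6/5},\qquad \omega^2=1-\kappa^{-2}.
$$
In particular $\sup_tt^{1/2}\|v(t)\|_{L^3}\to\infty$ as $\kappa\to\infty$, while the norm in \eqref{small} is $O(\kappa^{\sigma-1/2})$ for all $N$ and $\sigma\geq0$.
\end{theorem}

\begin{theorem}[Instability for $s<1$]\label{blue}
Assume that $H^{\alpha\beta}$ is not a multiple of the Minkowski metric. Let $0\le s<1$ and $\mu=(1-s)/10$, and let $N,\sigma$ be arbitrary. For all large $T$ there are data in $C_c^\infty(\RR^3)$ with
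$$
\|\la x\ra^s(u_0,u_1)\|_{H^{N+1}\times H^N}+\|\la x\ra^\sigma(v_0,v_1)\|_{H^{N+1}\times H^N}\le T^{-\mu}
$$
such that either no smooth solution exists on $[1,1+T]\times\RR^3$, or $\|\del^2v(1+T)\|_{L^\infty}\ge\exp(T^\mu/4)$.
\end{theorem}

At $s=1$ the bound on $\del u$ in \eqref{concl} already fails with $v=0$. Indeed, for $u_0=0$ and $u_1=f(x^1)g(x^2,x^3)$, the radiation field in the direction $x^1$ is $(4\pi)^{-1}f\int g$, and $\int g$ is not controlled by $\|\la x\ra g\|_{H^N(\RR^2)}$. Thus, for general coefficients and large $N$, smallness with weights $\la x\ra^s$ and $\la x\ra^\sigma$ implies \eqref{concl} {\sl if and only if $s>1$ and $\sigma\ge1/2$.} These are thresholds for stability. We do not decide whether the solutions in Theorems \ref{bound} and \ref{blue} eventually become singular.

\subsection{Strategy of the proof}

\begin{itemize}
\item {\bf A Schur test.} In case (I) the sup-norm of $v$ need not be integrable in time. We bootstrap instead a norm of Kato type, which bounds the retarded and advanced potentials of $v^2$ by $t^{-1}$. Since the wave kernel is positive, this closes the high-order energy estimate.

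\item {\bf Splitting the wave.} Radiation emitted long ago lives in a thin shell, which a massive field crosses quickly. A normal form splits the rest into a Coulomb field and a small remainder.

\item {\bf Splitting the massive field.} The part of $v$ issued from $|x|\simeq\kappa$ disperses at time $\kappa^2$. We prove that its boosted energy does not grow before that time, and grows slowly afterwards.

\item {\bf Transport along rays.} A positive density converges in $L^1$ in the variable $x/t$. This removes the slow growth and recovers the Kato norm.
\end{itemize}

Several ingredients come from earlier work. Normal forms go back to Shatah \cite{Shatah}, and the non-resonance inequality used here is that of \cite{IP}. Integration along rays is due to Klainerman \cite{K85} and is central in \cite{LM}; we use a weak form of it. Solving the Klein-Gordon equation for its mass term near the light cone is a known device, used for instance in \cite{LM2}. Global Kato norms are familiar for linear potentials \cite{RS}. The geometry in Theorem \ref{blue} is that of the Knapp example and of Lindblad's counterexamples \cite{Lind}, and the compression of characteristics is akin to Alinhac's blow-up at infinity \cite{Al}.

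\section{Energy estimates on slices and cones}

\subsection{Notation}

The spatial gradient is $\nabla$, the spacetime gradient is $\del$, and $D=-i\nabla$. We set $L_a=x^a\del_t+t\del_a$, $\|\cdot\|_p=\|\cdot\|_{L^p(\RR^3)}$, and
$$
|\phi|_l:=\sum_{a\le l}|\nabla^a\phi|+\sum_{a\le l-1}|\nabla^a\del_t\phi|,\qquad E_l(t,\phi):=\big\||\phi|_l(t)\big\|_2 .
$$
Functions are defined for $1\le t\le t_*$ and are extended by zero in integrals. For real $T\ge1$ we put $I_T=[T,2T]\cap[1,t_*]$ and $L^q_TL^p=L^q(I_T;L^p)$. The inhomogeneous Littlewood-Paley pieces in $x$ are $f_\lambda$, $\lambda=1,2,4,\dots$, and $\tau_h$ is translation by $h\in\RR^3$.

Littlewood-Paley operators are superpositions of translations. They are therefore bounded in every translation invariant norm used below, and in such a norm
\begin{equation}\label{landau}
\|\nabla f\|\lesssim\|f\|^{1-1/l}\big(\|f\|+\|\nabla^lf\|\big)^{1/l}.
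\end{equation}
We also use the trace inequality, valid for every sphere $\Sigma\subset\RR^3$,
\begin{equation}\label{trace}
\textstyle\int_\Sigma f^2\le2\|f\|_2\|\nabla f\|_2,
\end{equation}
and the classical Strichartz and dispersive estimates (see \cite{KT,NS})
\begin{align}
\|e^{it|D|}f\|_{L^4_{t,x}}&\lesssim\|f\|_{\dot H^{1/2}},&\|e^{it|D|}f_\lambda\|_4&\lesssim\lambda|t|^{-1/2}\|f_\lambda\|_{4/3}\quad(\lambda>1),\label{strw}\\
\|e^{it\la D\ra}f\|_{L^{8/3}_tL^4_x}&\lesssim\|f\|_{H^{5/8}},&\|e^{it\la D\ra}f_\lambda\|_\infty&\lesssim\lambda^{5/2}|t|^{-3/2}\|f\|_1.\label{strkg}
\end{align}

\subsection{A Kato-type norm}

The solution of $-\Box z=f$ with zero data is
$$
\Rc f(t,x)=\frac1{4\pi}\int_{|h|\le t-1}f(t-|h|,x+h)\,\frac{dh}{|h|},
$$
and $\Rc^*$ denotes the adjoint operator. Consider all light cones $\{|t-t_0|=|x-x_0|\}$ with $(t_0,x_0)\in\RR^{3+1}$, each nappe carrying the measure $dx$. Let $\Fc(f)$ be the supremum of the $L^2$ norms of $f$ on these cones. Let $\Fc_{T,r}(f)$ be the same supremum with integration restricted to $t\in I_T$, $|x-x_0|\le r$. We define
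$$
\Kc(f)^2:=\Fc(f)^2+\sup_{T\ge1}\ T\sum_{r\in2^{\mathbb Z}}r^{-1}\Fc_{T,r}(f)^2 .
$$
These norms are invariant under spatial translations.

\begin{lemma}[Schur test on light cones]\label{schur}
With spacetime $L^2$ norms, one has
\begin{equation}\label{schur0}
\|a\,\Rc(bf)\|_{L^2}^2\le\|\Rc(b^2)\|_{L^\infty(\{a\ne0\})}\,\|\Rc^*(a^2)\|_{L^\infty}\,\|f\|_{L^2}^2 .
\end{equation}
Moreover $\Rc(b^2)\lesssim t^{-1}\Kc(b)^2$, and
\begin{equation}\label{schur1}
\|a\,\Rc(bf)\|_{L^2_TL^2}\lesssim T^{-1}\Kc(a)\Kc(b)\|f\|_{L^2([1,2T]\times\RR^3)}.
\end{equation}
\end{lemma}

\begin{proof}
By positivity, $|\Rc(bf)|^2\le\Rc(b^2)\Rc(f^2)$, which gives \eqref{schur0}. In $\Rc(b^2)$, the region $|h|\ge t/2$ contributes at most $t^{-1}\Fc(b)^2$, and the rest is split into shells $|h|\simeq r$. The same splitting gives $\Rc^*(1_{I_T}a^2)\lesssim T^{-1}\Kc(a)^2$.
\end{proof}

\subsection{The energy current}

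Let $|u|\ll1$ and $K\Phi+u\Hc\Phi=G$. With $\mathbf g^{\alpha\beta}=\mathbf m^{\alpha\beta}-uH^{\alpha\beta}$, where $\mathbf m$ is the Minkowski metric, set
$$
J^\beta=-\mathbf g^{\alpha\beta}\del_\alpha\Phi\,\del_t\Phi+\tfrac12\delta_0^\beta\big(\mathbf g^{\alpha\alpha'}\del_\alpha\Phi\,\del_{\alpha'}\Phi+(1+uH_0)\Phi^2\big),
$$
and let $J_\flat$ be the same current with $u=0$. Then
\begin{equation}\label{div}
\del_\beta J^\beta=G\,\del_t\Phi+O(|\del u||\Phi|_1^2),\qquad J=J_\flat+O(|u||\Phi|_1^2),\qquad\del_\beta J_\flat^\beta=K\Phi\,\del_t\Phi.
\end{equation}
Hence $\mathsf E(t,\Phi):=(\int J^0dx)^{1/2}\simeq E_1(t,\Phi)$ obeys
\begin{equation}\label{energy}
\tfrac d{dt}\mathsf E(t,\Phi)\lesssim\|G\|_2+\big\||\del u||\Phi|_1\big\|_2 .
\end{equation}
The flux density of $J_\flat$ through a cone is $\frac12(\Phi^2+|\nabla\Phi\pm\frac{x-x_0}{|x-x_0|}\del_t\Phi|^2)$. Summed over $\Phi=\nabla^a\phi$, $a\le l$, it dominates $|\phi|_l^2$. In particular,
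\begin{equation}\label{flat}
\Fc_{T,\infty}(|\phi|_l)\lesssim\sup_{I_T}E_{l+1}(t,\phi)+\|K\phi\|_{L^1_TH^l}.
\end{equation}

\subsection{Sobolev inequality with one boost}

Throughout we set
$$
y=x/t,\qquad d=1-|y|^2,\qquad \ell=t^{-1}\Big(|\phi|_1+\sum_a|L_a\phi|_1\Big)+|K\phi|.
$$
Since $\del_a=t^{-1}L_a-y^a\del_t$, in the region $|y|\le10$ we have
\begin{equation}\label{ident}
\begin{gathered}
\nabla\phi=-y\phi_t+O(\ell),\qquad\nabla\phi_t=-y\phi_{tt}+O(\ell),\\
\nabla^2\phi=y\otimes y\,\phi_{tt}+O(\ell),\qquad d\,\phi_{tt}=-\phi+O(\ell).
\end{gathered}
\end{equation}

\begin{lemma}[Sobolev-type estimate]\label{sob}
Suppose that $\sum_aE_1(t,L_a\phi)+E_1(t,\phi)+\|xK\phi(t)\|_2\lesssim A$. Then $\||\phi_\lambda|_1(t)\|_6\lesssim\lambda^{2/3}A/t$. Consequently, for $2\le p\le6$ and $\vartheta=3/2-3/p$,
\begin{equation}\label{sobp}
\big\||\phi|_l(t)\big\|_p\lesssim(A/t)^\vartheta E_n(t,\phi)^{1-\vartheta}\qquad\text{if }\ l<\vartheta/3+n(1-\vartheta).
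\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\la D\ra\phi+i\phi_t$ and $f=e^{it\la D\ra}\la D\ra\psi$. Then $e^{-it\la D\ra}(x^af)=x^a\la D\ra\psi+it\del_a\psi$. This equals $i(\la D\ra+i\del_t)L_a\phi+x^aK\phi$, up to terms bounded in $L^2$ by $E_1(t,\phi)$. Thus $\|f\|_{L^{6/5,2}}\lesssim\|xf\|_2\lesssim A$. Real interpolation of \eqref{strkg} with the $L^2$ bound gives $\|e^{-it\la D\ra}f_\lambda\|_6\lesssim\lambda^{5/3}t^{-1}\|f\|_{L^{6/5,2}}$, which is the first claim. The second follows from H\"older's inequality and summation in $\lambda$.
\end{proof}

\section{Estimates for the wave equation}

\subsection{The free wave}

Let $(\chi_j)_{j\ge0}$ be a dyadic partition of unity in $x$, with $\chi_j$ supported in $|x|\le2^{j+1}$, and in $|x|\ge2^{j-1}$ if $j\ge1$. Let $u_j^0$ be the free wave with data $\chi_j(u_0,u_1)$. It is supported in $|t-|x||\le2^{j+2}$.

\begin{lemma}[Bounds for the free wave]\label{free}
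Under \eqref{small} one has
\begin{gather}
|u_j^0|\lesssim\frac{\vep}{t+2^j},\qquad\|\del u_j^0\|_{W^{N-2,\infty}}\lesssim\frac{\vep2^{(1-s)j}}t,\qquad|L_au_j^0|\lesssim\frac{\vep2^j}t,\label{free1}\\
\|\del u_j^0\|_{L^4_{t,x}}\lesssim\vep2^{-j},\qquad\|L_au^0\|_{L^4_TL^4}\lesssim\vep\log(2T),\qquad\sum_{\lambda>1}\lambda^{2N-2}\|(\nabla u^0)_\lambda\|_4^2\lesssim\frac{\vep^2}t.\label{free2}
\end{gather}
\end{lemma}

\begin{proof}
Let $w_j=\del u_j^0(1)$. Hardy's inequality outside a ball and $s\le3/2$ give $\|w_j\|_2\lesssim\vep2^{-(2-s)j}$ and $\|\nabla w_j\|_{H^{N-1}}\lesssim\vep2^{-sj}$. Hence both $\|w_j\|_{\dot H^{1/2}}$ and $\sup|u_j^0|$ are $\lesssim\|w_j\|_2^{1/2}\|\nabla w_j\|_2^{1/2}\lesssim\vep2^{-j}$.

For $t\ge2$, Kirchhoff's formula bounds any free wave $z$ by
\begin{equation}\label{kirch}
|z(t,x)|\lesssim t^{-1}\sup_\Sigma\textstyle\int_\Sigma|\del z(1)|.
\end{equation}
The support of $w_j$ meets each sphere in a set of area $O(4^j)$. Thus \eqref{free1} follows from \eqref{trace} and the Cauchy-Schwarz inequality, and for $t\le2$ from the Sobolev embedding.

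The first bound in \eqref{free2} follows from \eqref{strw}. So does
$$
\|L_au_j^0\|_{L^4_{t,x}}\lesssim\|(w_j,xw_j)\|_{\dot H^{1/2}}+\|w_j\|_{3/2}\lesssim\vep.
$$
For $2^j\ge T$ we also have $\|L_au_j^0\|_{L^4_TL^4}\lesssim T^{1/4}2^j\|w_j\|_{\dot H^{3/4}}\lesssim\vep T^{1/4}2^{(1-s)j/2}$, and summation gives the second bound. The third follows for $t\ge2$ from \eqref{strw}, from $\|\nabla w\|_{W^{N-1,4/3}}\lesssim\vep$, and from $L^{4/3}\subset B^0_{4/3,2}$. For $t\le2$ it follows from Bernstein's inequality.
\end{proof}

\subsection{The Coulomb field and the radiated field}

Let $\Ic f:=\la x\ra^{-2}*f$. This operator maps $L^{3/2}$ to $L^3$, and $L^2$ to $L^6\cap L^\infty$.

\begin{proposition}[Normal form]\label{nf}
There is an absolute integer $k_0\geq2$ such that, for every sufficiently regular real function $z$ on $[1,t_1]\times\RR^3$, one has $|\del\Rc Q(z,z)|\lesssim\Ic(|z|_{k_0}^2)+Z$ with
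$$
\|Z\|_{L^4_{t,x}}\lesssim\big\||z|_{k_0}(1)\big\|_3^2+\int_1^{t_1}\big\||z|_{k_0}\big\|_3\|Kz\|_{W^{k_0,3}}\,dt .
$$
\end{proposition}

\begin{proof}
Put $U=(|D|+i\del_t)\Rc Q(z,z)$ and $\psi_\pm=\la D\ra z\pm iz_t$. Then
$$
(i\del_t-|D|)U=-Q(z,z),\qquad(i\del_t\mp\la D\ra)\psi_\pm=\mp Kz .
$$
Write $Q(z,z)=\sum_{\iota,\iota'=\pm}Q_{\iota\iota'}(\psi_\iota,\psi_{\iota'})$. The symbols $q_{\iota\iota'}(\xi,\xi')$ are bounded together with their derivatives. Set $\zeta=\xi+\xi'$, $M=\la\xi\ra+\la\xi'\ra$, and $\Omega=|\zeta|-\iota\la\xi\ra-\iota'\la\xi'\ra$. If $\iota=\iota'$, then $|\Omega|\ge M-|\xi|-|\xi'|\ge1/(2M)$. Otherwise $\Omega=|\zeta|-\iota\,\zeta\cdot(\xi-\xi')/M\ge|\zeta|/(2M^2)$. In the variables $(\zeta,\xi')$ it follows that
$$
|\del_\zeta^a\del_{\xi'}^b\Omega^{-1}|\lesssim|\zeta|^{-1-|a|}M^{C},\qquad|a|,|b|\le4,
$$
with an absolute $C$. Let $B_{\iota\iota'}$ have symbol $q_{\iota\iota'}/\Omega$, and let $B=\sum B_{\iota\iota'}(\psi_\iota,\psi_{\iota'})$. Then
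$$
(i\del_t-|D|)(U-B)=\sum\big(\iota B_{\iota\iota'}(Kz,\psi_{\iota'})+\iota'B_{\iota\iota'}(\psi_\iota,Kz)\big),\qquad(U-B)(1)=-B(1).
$$

Let $\mathfrak a(\zeta)$ be $1$, $\zeta/|\zeta|$, or $|\zeta|^{1/2}$, and let $e\in\{0,1/2\}$ be its degree. Express the arguments of $\mathfrak a(D)B_{\iota\iota'}$ through $(1-\Delta)^l$ applied to $z$, $z_t$, $Kz$, with $l$ a large absolute integer. The resulting symbols have derivatives $O(|\zeta|^{e-1-|a|}M^{-20})$ for $|a|,|b|\le4$. Decompose dyadically in $|\zeta|\simeq\mu$ and integrate by parts. The operators take the form $\iint\Gamma(h,h')f(x-h)g(x-h')\,dh\,dh'$ with
$$
|\Gamma(h,h')|\lesssim\sum_{\mu\in2^{\mathbb Z}}\mu^{2+e}\la\mu\ra^{-10}\la\mu h\ra^{-4}\la h-h'\ra^{-4}\lesssim\la h\ra^{-2-e}\la h-h'\ra^{-4}.
$$
Take $k_0=2l+1$. The case $e=0$ bounds $B$ and its Riesz transforms by $\Ic(|z|_{k_0}^2)$. For $e=1/2$, the Hardy-Littlewood-Sobolev inequality gives boundedness from $L^3\times L^3$ to $L^2$. We conclude by applying \eqref{strw} and Duhamel's formula to $U-B$.
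\end{proof}

\section{Initialization of the bootstrap argument}

We fix the absolute constants
$$
C_0=2k_0+6,\quad\gamma_0=\frac1{8C_0},\quad c_0=\frac{\gamma_0}4,\quad\delta=\frac{c_0}{100},\quad\gamma_1=\frac{\delta}{8C_0+6},\quad n_0=\lceil20\gamma_1^{-2}\rceil,\quad N_0=30n_0 .
$$
Let $k=k_0+2$ in case (I) and $k=2$ in case (II). We may assume $\nu$ small in terms of $N$, and we then choose $\eta>0$ small. Implied constants may depend on $N,s,\nu$ and the coefficients, but not on $\eta,\vep,t_*$. In exponents written $C\nu$, the constant depends only on $N$.

\begin{proposition}[The bootstrap estimate]\label{boot}
Assume \eqref{small} with $\vep\le\eta$. Let $(u,v)$ be a solution on $[1,t_*]$, $t_*\ge3$, such that
\begin{equation}\label{H}
\Kc(|v|_2)+\sup_tt^{1/2}\big\||v|_k(t)\big\|_3+\sup_TT^{1/8}\big\||v|_k\big\|_{L^2_TL^4}\le\eta .
\end{equation}
Then the left-hand side is at most $C\vep$, and \eqref{concl} holds on $[1,t_*]$.
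\end{proposition}

This implies Theorem \ref{main}. Indeed, by the local theory of quasilinear wave systems \cite{Hor}, a unique solution exists and can be continued as long as $|u|$ is small and $\|(\del u,v,\del v)\|_{H^N}$ is bounded. For $t_*=3$ the left-hand side of \eqref{H} is $O(\vep)$. It is continuous in $t_*$, since by \eqref{trace} a slab of thickness $h$ contributes $O(\min(h,r^3))$ to $\Fc_{T,r}^2$. Finally, $\|\del u\|_{H^N}\lesssim\vep+\int_1^tE_{N+1}(t',v)^2dt'$. It thus suffices to take $C\vep_0\le\eta/2$.

Sections \ref{s5} to \ref{s8} prove Proposition \ref{boot}. They concern solutions of the linear equation
\begin{equation}\label{lin}
K\phi+u\Hc\phi=0,
\end{equation}
to which we attach a size $m$, an order $n$, and a length $\kappa$.
\begin{itemize}
\item In both cases, $\phi=v$ has $(m,n,\kappa)=(\vep,N,1)$.
\item In case (I), the solution $\phi_j$ with data $\chi_j(v_0,v_1)$ has $(m,n,\kappa)=(m_j,n_0,2^j)$, where $m_j=E_{n_0+1}(1,\phi_j)$. Thus
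\begin{equation}\label{mj}
v=\sum_j\phi_j,\qquad\sum_j2^jm_j^2\lesssim\vep^2.
\end{equation}
\end{itemize}
The {\sl components} of $v$ are the $\phi_j$ in case (I), and $v$ itself in case (II).

\section{Basic estimates}\label{s5}

\subsection{Basic sup-norm estimates}

Write $\Hc=H^{00}K+\Mc$, where $\Mc$ does not contain $\del_t^2$. Solutions of \eqref{lin} satisfy
\begin{equation}\label{M}
(1+uH^{00})\Hc\phi=\Mc\phi .
\end{equation}
So $|\del^2\phi|\lesssim|\phi|_2$ when $|u|\ll1$, and $|\nabla\del^2\phi|\lesssim|\phi|_3$ when also $|\del u|\lesssim1$. Lemmas \ref{schur} and \ref{free} give, in this order,
\begin{equation}\label{ubasic}
|u-u^0|\lesssim\frac{\Kc(|v|_2)^2}t,\qquad|u|\lesssim\frac{\eta\log(2t)}t,\qquad|\del u|\lesssim\frac{\vep+\Kc(|v|_2)^2}t\lesssim\frac\eta t .
\end{equation}
Here and below we use that $\del_t\Rc F-\Rc\del_tF$ and $L_a\Rc F-\Rc L_aF$ are the free waves with data $(0,F(1))$ and $(0,x^aF(1))$. We call these {\sl boundary terms}; their pointwise bounds come from \eqref{kirch} and \eqref{trace}.

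By \eqref{ubasic} and \eqref{energy}, every solution of \eqref{lin} satisfies $E_2(t,\phi)\lesssim t^\nu E_2(1,\phi)$, and its support expands by at most $t+t^\nu$. Hence $\phi_j$ is supported in $|x|\le t+t^\nu+2^{j+1}$. Cutting off the data of $v$, we also find
\begin{equation}\label{ext}
\big\||v|_2(t)\big\|_{L^2(|x|\ge t+t^\nu+2r)}\lesssim t^\nu\big\||v|_2(1)\big\|_{L^2(|x|\ge r)}\lesssim\vep t^\nu r^{-\sigma},\qquad r\ge1 .
\end{equation}
In case (II), integrating the square of the first inequality against $r\,dr$ gives $\|\la x\ra|v|_2\|_2\lesssim\vep t^{1+\nu}$.

\subsection{High-order $L^2$ estimates}

For a solution of \eqref{lin}, set $f=\nabla u$ and $g=\Hc\phi$. Schematically,
\begin{equation}\label{para}
[\nabla^l,u]g=\sum_{a+b=l-1}\nabla^a(f\nabla^bg),\qquad f\nabla^bg=\sum_\lambda\big(f_{\le\lambda}\nabla^bg_\lambda+f_\lambda\nabla^bg_{<\lambda}\big),
\end{equation}
and the term of index $\lambda$ has frequencies $O(\lambda)$. Therefore
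\begin{equation}\label{Bl}
\|[\nabla^l,u]g\|_{L^1_TL^2}\lesssim\sum_\lambda\lambda^{l-1}B_\lambda,\qquad B_\lambda:=\sup_h\|g_\lambda\,\tau_hf\|_{L^1_TL^2}+\sup_h\|f_\lambda\,\tau_hg\|_{L^1_TL^2}.
\end{equation}

\begin{proposition}[High-order bounds]\label{top}
One has $E_{N+1}(t,v)\lesssim\vep t^\nu$. Moreover, $\phi=v$ satisfies
\begin{equation}\label{high}
E_{n+1}(t,\phi)\lesssim mt^{C\nu},\qquad B_\lambda\lesssim m\lambda^{1-n}T^{C\nu},\qquad\Fc_{T,\infty}(|\phi|_{n-1})\lesssim mT^{C\nu}.
\end{equation}
\end{proposition}

\begin{proof}
Let $X=\vep+\sup_{t\le2T}E_{N+1}(t,v)$ and
$$
\mathcal B^2=\|f\|_{L^\infty_TL^\infty}^2\|g\|_{L^2_TH^{N-1}}^2+\sum_{\lambda>1}\lambda^{2N-2}\sup_h\|f_\lambda\,\tau_hg\|_{L^2_TL^2}^2 .
$$
Then $\|[\nabla^l,u]g\|_{L^2_TL^2}\lesssim\mathcal B$ for $l\le N$. Indeed, the term $a=0$ in \eqref{para} is immediate. For $a\ge1$ we use $\|\sum G_\lambda\|_{H^a}^2\lesssim\sum\lambda^{2a}\|G_\lambda\|_2^2$, valid when $G_\lambda$ has frequencies $O(\lambda)$.

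By \eqref{free2} and the $L^4$ bound in \eqref{H}, $u^0$ contributes $O(\vep^2\eta^2T^{-5/4})$ to the sum in $\mathcal B^2$. Next, write $Q(v,v)=\sum_\mu Q(v_{\le\mu}+v_{<\mu},v_\mu)$. Only $\mu\gtrsim\lambda$ contributes at frequency $\lambda$. Since $|g|\lesssim|v|_2$, the estimate \eqref{schur1} gives
$$
\big\|(\nabla\Rc Q(v,v))_\lambda\,\tau_hg\big\|_{L^2_TL^2}\lesssim\eta^2T^{-1}\lambda\sum_{\mu\gtrsim\lambda}\big\||v_\mu|_1\big\|_{L^2([1,2T]\times\RR^3)} .
$$
The corresponding part of $\mathcal B$ is $O(\eta^2T^{-1/2}X)$. By \eqref{M}, $\|g\|_{L^2_TH^{N-1}}\lesssim T^{1/2}X+\mathcal B$. With \eqref{ubasic} we obtain $\mathcal B\lesssim\eta T^{-1/2}X$.

By \eqref{energy}, $\sum_{l\le N}\mathsf E(t,\nabla^lv)$ increases by at most $C\eta X$ on $I_T$. Iterating over dyadic $T$ gives $X\lesssim\vep T^{C\eta}\le\vep T^\nu$. The bound on $\mathcal B$ now gives the bound on $B_\lambda$, as well as $\|Kv\|_{L^1_TH^{N-1}}\lesssim\vep T^\nu\log(2T)$. The flux bound follows from \eqref{flat}.
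\end{proof}

\section{Refined energy estimates}

\subsection{Decomposition of the wave component}

Given $T\ge1$ and $\gamma\in\{\gamma_0,\gamma_1\}$, let $S=T^{1-\gamma}$ and let $\Lambda\simeq T^\gamma$ be dyadic. Let $\chi$ be a fixed smooth function of $(t,x)/S$, equal to $0$ for $|(t,x)|\le8S$ and to $1$ for $|(t,x)|\ge16S$. With $z=(\chi v)_{\le\Lambda}$, we have $u=\uo+\un+\uh$, where
\begin{gather*}
\uo=\sum_{2^j\le S}u_j^0+\Rc\big(Q(v,v)-Q(\chi v,\chi v)\big),\\
\un=\sum_{2^j>S}u_j^0+\Rc Q(z,z),\qquad\uh=\Rc Q(\chi v+z,\chi v-z).
\end{gather*}

\begin{lemma}[Structure of the wave component]\label{dec}
On $I_T$, the function $\uo$ is supported in $|t-|x||\le32S$, and
$$
|\del\uo|\lesssim\eta T^{-1},\qquad|L_a\uo|\lesssim\eta T^{-\gamma}.
$$
Furthermore $|\del\un|\lesssim W+Z$, where
$$
\|W\|_{L^1_TL^6}\lesssim\eta T^{-1/4+C_0\gamma},\qquad\|Z\|_{L^4_TL^4}\lesssim\eta T^{-1+C_0\gamma}.
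$$
In case {\rm(I)} one also has $W\lesssim\Ic(|v|_{k_0}^2)$ and $|\del\uh|\lesssim\eta T^{-3}$.
\end{lemma}

\begin{proof}
The source $F$ of $\uo$ is supported in $|(t,x)|\le16S$, and $|\del F|+S^{-1}|L_aF|\lesssim|v|_2^2$. The claims on $\uo$ follow from Huygens' principle and Lemmas \ref{schur} and \ref{free}.

Apply Proposition \ref{nf} and set $W=\Ic(|z|_{k_0}^2)$. The $L^1_TL^6$ bound follows from \eqref{H} and Bernstein's inequality. The pointwise bound holds because the kernel of the frequency cut-off decays rapidly. Next, $|K(\chi v)|\lesssim(S^{-1}+|u|)|v|_2$. Using \eqref{ext} for $t\le S$ and \eqref{H} for $S\le t\le2T$, we get
$$
\big\||z|_{k_0}\big\|_3+\big(S^{-1}+t^{-1}\log(2t)\big)^{-1}\|Kz\|_{W^{k_0,3}}\lesssim\eta\Lambda^{k_0+1}S^{-1/2}T^\nu .
$$
This gives the bound on $Z$, in which we include the free part by \eqref{free2}. Finally, the energy inequality gives $\|\del\uh\|_{H^2}\lesssim\vep^2T^{1+2\nu}\Lambda^{2-N}$, and $N\gamma\ge10$ in case (I).
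\end{proof}

\begin{lemma}\label{pieces}
In case {\rm(I)}, $\|u\|_{W^{n_0,\infty}}\lesssim1$, and each $\phi_j$ satisfies \eqref{high}.
\end{lemma}

\begin{proof}
Take $\gamma=\gamma_0$ and $n=n_0$. We claim that $\|\nabla u\|_{L^1_TW^{n,\infty}}\lesssim T^{C\nu}$; we may assume $T$ large. In the integral defining $\uo$ we then have $|h|\ge T/2$. So \eqref{free1} and the flux bound \eqref{high} for $v$ give $\|\nabla\uo\|_{W^{n,\infty}}\lesssim T^{-1+C\nu}$.

Split $\nabla(u-\uo)$ at frequency $M=T^{1/(8n+8)}$. By Lemma \ref{dec} and Bernstein's inequality, the low part contributes $O(M^{n+1}T^{-1/8})=O(1)$. The energy inequality gives $\|\nabla u\|_{H^N}+\|\nabla\uo\|_{H^N}\lesssim T^2$, so the high part contributes $O(T^3M^{n+2-N})=O(1)$. This proves the claim. The same splitting and \eqref{ubasic} give $\|u\|_{W^{n,\infty}}\lesssim1$.

By \eqref{M} we now have $\|\Hc\phi\|_{H^{l-1}}\lesssim E_{l+1}(t,\phi)$ for $1\le l\le n$. Hence
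$$
\|[\nabla^l,u]\Hc\phi\|_2\lesssim\eta t^{-1}E_{l+1}(t,\phi)+\|\nabla u\|_{W^{n,\infty}}E_l(t,\phi).
$$
Induction on $l$ in \eqref{energy} gives the first bound in \eqref{high}. The other two follow from the claim, \eqref{ubasic}, and \eqref{flat}.
\end{proof}

\subsection{Uniform energy and flux bounds}

\begin{proposition}[Removal of the growth]\label{unif}
For $\phi=v$, and for $\phi=\phi_j$ in case {\rm(I)},
\begin{gather}
\sup_h\big\||\del u|\,\tau_h|\phi|_2\big\|_{L^1_TL^2}\lesssim mT^{-c_0},\label{gain}\\
E_n(t,\phi)+\Fc(|\phi|_{n-2})\lesssim m.\label{uni}
\end{gather}
\end{proposition}

\begin{proof}
Use Lemma \ref{dec} with $\gamma=\gamma_0$. Foliate the support of $\uo$ by the cones $t-|x|=\text{const}$, and treat $\un$ with $H^1\subset L^3\cap L^4$. For any function $\Phi$ this gives
\begin{equation}\label{gain0}
\big\|(|\del\uo|+|\del\un|)\Phi\big\|_{L^1_TL^2}\lesssim\eta T^{-2c_0}\big(\Fc_{T,\infty}(\Phi)+\|\Phi\|_{L^\infty_TH^1}\big).
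\end{equation}
With \eqref{high}, this proves \eqref{gain} in case (I), where $\uh$ is negligible. In case (II), the derivatives of order at most $2$ of $\chi v+z$ have $\Kc$-norm $O(\eta)$, and those of $\chi v-z$ are $O(\vep\Lambda^{-1}T^\nu)$ in $L^2(\RR^3)$. By \eqref{schur1}, $\uh$ contributes $O(\vep T^{\nu-\gamma_0})$ to \eqref{gain}. So does its boundary term, which is pointwise $O(\vep^2\Lambda^{-1}T^{-1})$.

By \eqref{gain} and \eqref{high}, both $B_\lambda$ and $\lambda^{2-n}\||\del u||\phi_\lambda|_n\|_{L^1_TL^2}$ are $\lesssim m\min(T^{-c_0},\lambda^{1-n}T^{C\nu})$. Summing in $\lambda$ and using \eqref{Bl}, we get
\begin{equation}\label{gain2}
\sum_{l\le n-1}\|[\nabla^l,u]\Hc\phi\|_{L^1_TL^2}+\big\||\del u||\phi|_n\big\|_{L^1_TL^2}\lesssim mT^{-c_0/(2n)}.
\end{equation}
This is summable over dyadic $T$, so $E_n\lesssim m$ by \eqref{energy}. For the flux, integrate the first identity in \eqref{div} inside a cone, with $\Phi=\nabla^l\phi$, $l\le n-2$. The bulk terms are $O(m^2)$ by \eqref{gain2}. By \eqref{high}, the flux of $J-J_\flat$ is bounded by the dyadic sum $\sum_TT^{-1}\log(2T)\Fc_{T,\infty}(|\phi|_{n-1})^2\lesssim m^2$.
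\end{proof}

\section{Energy estimates for the boosts}

\subsection{Statement}

For a component $\phi$, define
$$
A(t):=\sup_{t'\le\min(t,t_*)}\sum_a\mathsf E(t',L_a\phi)+m(\kappa+t^{2\nu}),\qquad\theta(t):=1+t/\kappa^2 .
$$
By Section \ref{s5}, $\|xK\phi\|_2+t\|K\phi\|_2\lesssim A$. So Lemma \ref{sob} applies, and $\|\ell\|_2\lesssim A/t$ in \eqref{ident}.

\begin{proposition}[No growth before the dispersion time]\label{boost}
Each component satisfies $A(t)\lesssim m\kappa\,\theta(t)^\delta$.
\end{proposition}

We have
\begin{equation}\label{Leq}
(K+u\Hc)L_a\phi=-L_au\,\Hc\phi-u[L_a,\Hc]\phi.
\end{equation}
Write $A=A(2T)$ in the rest of this section. By \eqref{energy},
\begin{equation}\label{Aineq}
A\le A(T)+C\big(mT^{2\nu}+Y+Y'\big),
\end{equation}
where
$$
Y=\sum_a\|L_au\,\Hc\phi\|_{L^1_TL^2},\qquad Y'=\sum_a\big\||\del u||L_a\phi|_1\big\|_{L^1_TL^2}.
$$
Since $n\ge8$, \eqref{sobp} and \eqref{uni} give $\||\phi|_2\|_4\lesssim(A/T)^{3/4}m^{1/4}$. Thus, for any function $b$,
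\begin{equation}\label{L4}
\|b\,\Hc\phi\|_{L^1_TL^2}\lesssim\|b\|_{L^4_TL^4}A^{3/4}m^{1/4}.
\end{equation}

\subsection{Proof in case (II)}

We have $Y'\lesssim\eta A$ by \eqref{ubasic}. The function $L_au$ is the sum of $L_au^0$, a boundary term, and $\Rc L_aQ(v,v)$. The first two are $O(\vep\log(2T))$ in $L^4_TL^4$, by \eqref{free2}, \eqref{strw}, and $\|xQ(v,v)(1)\|_{3/2}\lesssim\vep^2$. For the third we use $|L_aQ(v,v)|\lesssim|v|_1(|L_av|_1+|v|_1)$ and \eqref{schur1}. With \eqref{L4} and Young's inequality, we get $Y\lesssim\eta A+mT^{2\nu}$. Iterating \eqref{Aineq} gives $A(t)\lesssim mt^{2\nu}$.\qed

\subsection{Proof in case (I)}

For $t\le\kappa$, the support of $\phi$ gives $A(t)\lesssim m\kappa$. From now on $T\ge\kappa$. On the support of $\phi$ we then have $|y|\le4$ and $d\ge-CA/(mT)$.

\medskip\noindent{\bf Step 1. Smallness near the light cone.}
Let $l\le n/2$, and let $\Phi$ be any of the derivatives of $\phi$ occurring in $|\phi|_l$. With $d_+=\max(d,0)$, we claim that on $I_T$
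\begin{equation}\label{dtrick}
\|\Phi+d_+(\Delta-1)\Phi\|_2\lesssim T^{-1+2l/n}A .
\end{equation}
By \eqref{ident}, $\phi+d(\Delta-1)\phi=O(\ell)$ and $d\nabla\phi_t=y\phi+O(\ell)$. Take the divergence of the last relation and use $y\cdot\nabla\phi=-|y|^2\phi_t+O(\ell)$. This shows that $\phi_t+d(\Delta-1)\phi_t$ is $O(A/T)$ in $H^{-1}$. By \eqref{uni}, the two expressions are also $O(m)=O(A)$ in $H^{n-2}$ and $H^{n-3}$, respectively. Interpolate, differentiate, and replace $d$ by $d_+$. The last two operations cost $O(A/T)$, and \eqref{dtrick} follows.

\medskip\noindent{\bf Step 2. Reduction to the Coulomb field.}
We first bound $Y'$. Since $E_{n-1}(t,L_a\phi)\lesssim Tm$, interpolation gives $E_2(t,L_a\phi)\lesssim T^{1/(n-2)}A$. By \eqref{Leq} and $\Hc=H^{00}K+\Mc$, it follows that $\|KL_a\phi\|_{L^1_TL^2}\lesssim T^{2/n}A+Y$. The current $J_\flat$ gives the same bound for the $L^2$ norms on cones of $L_a\phi$ and its tangential derivatives. Also $\Fc_{T,\infty}(\nabla^{n-3}L_a\phi)\lesssim Tm$ by \eqref{uni}. So \eqref{landau} yields $\Fc_{T,\infty}(|L_a\phi|_1)\lesssim T^{4/n}(A+Y)$. By \eqref{gain0},
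$$
Y'\lesssim\eta T^{-c_0}(A+Y).
$$

To bound $Y$, apply Lemma \ref{dec} with $\gamma=\gamma_1$. On the support of $\phi$,
$$
|L_au|\lesssim|L_a\uo|+T(W+Z)+T^{-2}.
$$
On the support of $\uo$ we have $d_+\lesssim T^{-\gamma_1}$. Applying \eqref{dtrick} successively $p=\lceil1/\gamma_1\rceil$ times, we find that $|\phi|_2$ has $L^2$ norm $O(T^{-1+4p/n}A)$ there. Since $4p/n\le\gamma_1/2$, the term $L_a\uo$ contributes $O(\eta T^{-\gamma_1/2}A)$ to $Y$. By \eqref{L4}, the term $TZ$ contributes
$$
\eta T^{C_0\gamma_1}A^{3/4}m^{1/4}\le\eta T^{-\gamma_1}A+mT^{\delta/2}.
$$
Therefore \eqref{Aineq} becomes
\begin{equation}\label{Aineq2}
A\le A(T)+C\eta T^{-\gamma_1/2}A+CmT^{\delta/2}+CT\big\|\Ic(|v|_{k_0}^2)\,\Hc\phi\big\|_{L^1_TL^2}.
\end{equation}

\medskip\noindent{\bf Step 3. A first bound.}
By \eqref{H}, $\|\Ic(|v|_{k_0}^2)\|_{L^1_TL^6}\lesssim\eta^2T^{-1/4}$. By \eqref{sobp}, $\||\phi|_2\|_3\lesssim(mA/T)^{1/2}$. The last term in \eqref{Aineq2} is thus $O(T^{1/4}(mA)^{1/2})$, and
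$$
A(2T)^{1/2}\le(1+C\eta T^{-\gamma_1/2})\big(A(T)^{1/2}+Cm^{1/2}T^{1/4}\big).
$$
The product of the prefactors over dyadic $T$ converges. Hence
\begin{equation}\label{weak}
A(t)\lesssim m(\kappa+t^{1/2})\qquad\text{for all }t,
\end{equation}
which proves the proposition for $t\le\kappa^2$.

\medskip\noindent{\bf Step 4. The range $T\ge\kappa^2$.}
Let $e=\sum|\Phi+d_+(\Delta-1)\Phi|$, the sum being over the derivatives $\Phi$ of $v$ that occur in $|v|_{k_0}$. Then $e\lesssim|v|_k$ and $|v|_{k_0}\lesssim d_+|v|_k+e$. Apply \eqref{dtrick} and \eqref{weak} to the components with $2^j\le T$, and \eqref{uni} to the others. By \eqref{mj} we get $\|e\|_2\lesssim\vep T^{-1/2+2k_0/n}$ on $I_T$. Interpolating with the $L^4$ bound in \eqref{H},
$$
\|e\|_{L^2_TL^3}\lesssim\eta T^{-1/12+k_0/n}.
$$
Since $d_+$ is Lipschitz in $x$ with constant $2/t$,
$$
\Ic(|v|_{k_0}^2)\lesssim d_+\,\Ic(|v|_k^2)+T^{-1}\la x\ra^{-1}*|v|_k^2+\Ic(e|v|_k).
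$$
We insert these three terms in \eqref{Aineq2} and use \eqref{H}.
\begin{itemize}
\item By \eqref{ident}, $d_+|\Hc\phi|\lesssim|\phi|+\ell$. Moreover $\|\phi\|_6+\|\ell\|_2\lesssim A/T$, and $\Ic(|v|_k^2)$ is $O(\eta^2)$ in $L^1_TL^3\cap L^1_TL^\infty$. The first term contributes $O(\eta^2A)$.
\item Splitting the kernel at $|x|=T$ and using the $L^3$ and $L^2$ bounds for $|v|_k$, we get $\la x\ra^{-1}*|v|_k^2\lesssim T^{-1}\log(2T)$. The second term contributes $O(m\log(2T))$.
\item By Lemma \ref{sob}, $\||\phi|_2\|_6\lesssim\sum_\lambda\min(\lambda^{5/3}A/T,\lambda^{3-n}m)\lesssim T^{-1+3/n}A$. Also $\|\Ic(e|v|_k)\|_{L^1_TL^3}\lesssim\eta^2T^{-1/12+k_0/n}$. The third term contributes $O(\eta^2A)$.
\end{itemize}
Thus $A(2T)\le(1+C\eta)A(T)+CmT^{\delta/2}$. We iterate from $A(\kappa^2)\lesssim m\kappa$, noting that $T^{\delta/2}\le\kappa\,\theta(T)^{\delta/2}$.\qed

\section{Refined decay estimates and completion of the bootstrap argument}\label{s8}

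\subsection{Transport along rays}

\begin{proposition}[Decay without loss]\label{ray}
Each component satisfies $\|\phi(t)\|_{24/5}\lesssim m(\kappa/t)^{7/8}$.
\end{proposition}

\begin{proof}
On the unit ball $\mathbb B$, consider the non-negative density
$$
\rho(t,y)=t^3(\phi^2+d\phi_t^2)(t,ty).
$$
Let $T\ge\kappa^2$, $t,t'\in I_T$, and $A=A(2T)$. By \eqref{ident},
$$
\nabla(\phi^2+d\phi_t^2)=O(|\phi|_1\ell),\qquad\phi^2+d\phi_t^2=2dJ_\flat^0-\tfrac12d\,\Delta(\phi^2)+O(|\phi|_1\ell).
$$
The first relation gives $\|\rho(t)\|_{W^{1,1}(\mathbb B)}\lesssim mA$.

Take $\zeta\in C_c^\infty(\mathbb B)$ with $|\nabla^a\zeta|\le T^{a/2}$ for $a\le3$, and put $\psi=d\,\zeta(x/t)$. Then $|\del^a\psi|\lesssim T^{-a/2}$ and $\del_t\psi=-y\cdot\nabla\psi$. The second relation gives
$$
\int\zeta\rho\,dy=2\int\psi J^0dx+O(mA/T).
$$
By \eqref{ident} again,
$$
J_\flat^\beta\del_\beta\psi=(J_\flat^0-\phi_t^2)\,\del_t\psi+O(T^{-1/2}|\phi|_1\ell)=\tfrac14\Box(\phi^2)\,\del_t\psi+O(T^{-1/2}|\phi|_1\ell).
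$$
Now integrate $\del_\beta(\psi J^\beta)$ between $t'$ and $t$. After two integrations by parts, the term with $\Box(\phi^2)$ is $O(m^2T^{-1/2})$. The term $\psi\,\del_\beta J^\beta$ is $O(m^2T^{-c_0})$ by \eqref{gain}. The remaining terms, including $J-J_\flat$, are $O(mAT^{-1/2})$.

Mollification at scale $T^{-1/2}$ shows that $\|f\|_{L^1(\mathbb B)}\lesssim T^{-1/2}\|f\|_{W^{1,1}(\mathbb B)}+\sup_\zeta|\int f\zeta|$. With Proposition \ref{boost} we obtain
$$
\|\rho(t)-\rho(t')\|_{L^1(\mathbb B)}\lesssim m^2T^{-c_0}+mAT^{-1/2}\lesssim m^2\theta(T)^{-c_0}.
$$
Summing over dyadic intervals,
\begin{equation}\label{conv}
\|\rho(t)-\rho(t_0)\|_{L^1(\mathbb B)}\lesssim m^2\theta(t_0)^{-c_0},\qquad t\ge t_0\ge\kappa^2 .
\end{equation}
For $t\ge\kappa^2$ we also have $\|\phi(t)\|_{L^2(|x|\ge t)}\lesssim m\theta(t)^{-1/4}$. Indeed, $|\phi|\lesssim t^{-1/2}|\phi|_2+\ell$ for $t\le|x|\le t+3t^{1/2}$ by \eqref{ident}. Beyond this radius we use the support of $\phi_j$, or \eqref{ext} in case (II).

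Fix $t$ and set $a(x)=m^{-1}(t/\kappa)^{3/2}|\phi(t,tx/\kappa)|$, so that $\|a\|_2\lesssim1$. By \eqref{sobp} with $l=1$ and $p=5$, we have $\||\phi|_1(t_0)\|_5\lesssim m(\kappa/t_0)^{9/10}\theta(t_0)^\delta$ for all $t_0$. Consequently, for every $M\ge1$,
$$
a\le a_1+a_2,\qquad\|a_1\|_5\lesssim M^\delta,\qquad\|a_2\|_2\lesssim M^{-c_0/2}.
$$
If $t\le\kappa^2M$, take $a_2=0$. Otherwise use the exterior bound and $\rho(t)^{1/2}\le\rho(t_0)^{1/2}+|\rho(t)-\rho(t_0)|^{1/2}$, with \eqref{conv} at $t_0=\kappa^2M$. For $\tau\ge1$, the choice $M=\tau^{3/c_0}$ gives
$$
|\{a>2\tau\}|\lesssim\tau^{-5}M^{5\delta}+\tau^{-2}M^{-c_0}\lesssim\tau^{-97/20}.
$$
Since $97/20>24/5$, we conclude that $\|a\|_{24/5}\lesssim1$.
\end{proof}

We have $\|K\phi\|_{24/5}\lesssim\|K\phi\|_{H^1}\lesssim mt^{-1}\log(2t)$. Taylor's formula on a time interval of length $1/\lambda$ therefore extends Proposition \ref{ray} to $\lambda^{-1}\del_t\phi_\lambda$. Thus
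$$
\big\||\phi_\lambda|_l\big\|_{24/5}\lesssim\lambda^lm(\kappa/t)^{7/8},\qquad\big\||\phi_\lambda|_l\big\|_2\lesssim\lambda^{l-n}m .
$$
Apply H\"older's inequality and sum in $\lambda$, using $k<11n/35$ and $n\ge8$. For every ball $\mathbb B_r$ of radius $r\le t/\kappa$, we obtain
\begin{equation}\label{morrey}
\big\||\phi|_k\big\|_{10/3}\lesssim m(\kappa/t)^{3/5},\qquad\big\||\phi|_2\big\|_{L^2(\mathbb B_r)}\lesssim m(\kappa r/t)^{21/32}.
\end{equation}

\subsection{Local flux estimates}

\begin{lemma}\label{locflux}
Each component satisfies $\Fc_{T,r}(|\phi|_2)\lesssim m\min(1,\kappa r/T)^{21/40}$.
\end{lemma}

\begin{proof}
By \eqref{uni} we may assume $\xi:=\kappa r/T\le1$. Integrate \eqref{div} for $\Phi=\phi$ and $\Phi=\nabla\phi$ over the solid truncated cone, which has height $O(\min(r,T))$. By \eqref{morrey}, the horizontal boundaries contribute $O(m^2\xi^{21/16})$.

If $r\ge T^{1/2}$, we use $J$. The bulk integrand is $O(T^{-1}|\phi|_2^2)$, which gives the same bound. The flux of $J-J_\flat$ is $O(m^2T^{-1}\log(2T))=O(m^2\xi^{21/16})$.

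If $r\le T^{1/2}$, we use $J_\flat$. The bulk term is $O(rT^{-1}\log(2T)\,m^2\xi^{21/32})=O(m^2\xi^{21/16})$.

In both cases $\Fc_{T,r}(|\phi|_1)\lesssim m\xi^{21/32}$. Since $\Fc(|\phi|_6)\lesssim m$, the lemma follows from \eqref{landau} with $l=5$.
\end{proof}

\subsection{Proof of Proposition \ref{boot}}

We bound the three terms of \eqref{H}. In case (II), the sums below have the single term $j=0$, with $m_0=\vep$ and $\phi_0=v$.

\medskip\noindent{\bf 1. The Kato norm.} We have $\Fc(|v|_2)\lesssim\vep$ by \eqref{uni}. With $\xi_j=2^jr/T$, Lemma \ref{locflux} gives
$$
(T/r)^{1/2}\Fc_{T,r}(|v|_2)\lesssim\sum_j2^{j/2}m_j\min\big(\xi_j^{-1/2},\xi_j^{1/40}\big).
$$
By Young's inequality for sequences and \eqref{mj}, $\Kc(|v|_2)\lesssim\vep$.

\medskip\noindent{\bf 2. The $L^3$ norm.} The function $|\phi_j|_k$ is $O(m_j)$ in $L^2$ and $O(m_j(2^j/t)^{3/5})$ in $L^{10/3}$. The $J$-method of real interpolation \cite{BL}, with $(L^2,L^{10/3})_{5/6,2}=L^{3,2}\subset L^3$, gives
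$$
\big\||v|_k\big\|_3\lesssim t^{-1/2}\Big(\sum_j2^jm_j^2\Big)^{1/2}\lesssim\vep t^{-1/2}.
$$

\medskip\noindent{\bf 3. The $L^2_TL^4$ norm.} By \eqref{sobp} and Proposition \ref{boost}, the components with $4^j\le T$ contribute at most
$$
C\vep T^{-1/4}\sum_{4^j\le T}2^{j/4}(T/4^j)^\delta\lesssim\vep T^{-1/8}.
$$
Let now $4^j>T$, so that we are in case (I). By \eqref{free1} and \eqref{ubasic}, on $I_T$,
$$
|u|\lesssim T^{-1}\Big(1+\sum_{2^i\le T}1_{\{|t-|x||\le2^{i+2}\}}\Big).
$$
The energy and flux bounds \eqref{uni} then give $\|u|\phi_j|_{k+2}\|_{L^1_TL^2}\lesssim m_j\big(1+\sum_{2^i\le T}(2^i/T)^{1/2}\big)\lesssim m_j$. Together with \eqref{gain2} and Lemma \ref{pieces}, this yields $\|K\phi_j\|_{L^1_TH^k}\lesssim m_j$. By \eqref{strkg} and H\"older's inequality in time, $\||\phi_j|_k\|_{L^2_TL^4}\lesssim T^{1/8}m_j$. The sum over $4^j>T$ is $O(\vep T^{-1/8})$.

\medskip
The left-hand side of \eqref{H} is therefore $O(\vep)$. The bounds \eqref{concl} follow from this, \eqref{ubasic}, \eqref{uni}, and Proposition \ref{top}. This proves Proposition \ref{boot} and Theorem \ref{main}.\qed

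\section{Optimality of the two exponents}

\subsection{Proof of Theorem \ref{bound}}

Under the sign assumption, the Choquard equation
$$
\Psi-\Delta\Psi=(H^{00}-H_0)\,U\Psi,\qquad U:=\tfrac12(P^{00}+R)(-\Delta)^{-1}\Psi^2,
$$
has a positive solution, which is smooth and decays exponentially with its derivatives \cite{Lieb,MS}. Let $\bar v=\kappa^{-2}\Psi(x/\kappa)\cos(\omega(t-1))$ and $\bar u=\Rc Q(\bar v,\bar v)$. Then
$$
Q(\bar v,\bar v)=\tfrac12\kappa^{-4}\Psi^2(x/\kappa)\big(P^{00}+R+(R-P^{00})\cos(2\omega(t-1))\big)+O\big(\kappa^{-5}\la x/\kappa\ra^{-4}\big).
$$
The remainder contributes $O(\kappa^{-3})$ to $\bar u$. So does the oscillating term, after one integration by parts in $|h|$. The static term gives $\kappa^{-2}U(x/\kappa)$, up to the missing region $|h|\ge t-1$. Hence
$$
\bar u=\kappa^{-2}U(x/\kappa)+O\big(\kappa^{-3}+\kappa^{-1}(t+\kappa)^{-1}\big).
$$
Also $\|\bar v\|_2\lesssim\kappa^{-1/2}$ and $\|\Hc\bar v+(H^{00}-H_0)\bar v\|_2\lesssim\kappa^{-3/2}$. The Choquard equation therefore shows that $G:=K\bar v+\bar u\Hc\bar v$ satisfies
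$$
\int_1^{\kappa^2\log\kappa}\|G\|_2\,dt\lesssim\kappa^{-3/2}\log\kappa .
$$

Let $\phi=v-\bar v$, and assume that $E_4(t,\phi)\le\kappa^{-11/10}$ on $[1,t_*]$, with $t_*\le c\kappa^2\log\kappa$. By \eqref{trace} and the Sobolev embedding, the retarded and advanced potentials of $|\phi|_2^2$ are $O(\kappa^{-11/5}\log\kappa)$. Hence
$$
\Rc(|v|_2^2)+\Rc^*(|v|_2^2)+|u|+|\del u|\lesssim\kappa^{-2}.
$$
Repeat the proof of Proposition \ref{top} on $[1,t]$, with $N=15$ and $u^0=0$, using \eqref{schur0} in place of \eqref{schur1}. It gives
$$
E_{16}(t,v)^2\lesssim\kappa^{-1}+\kappa^{-2}\int_1^tE_{16}(t',v)^2dt'.
$$
Next, $K\phi+u\Hc\phi=-G-\Hc\bar v\cdot\Rc Q(v+\bar v,\phi)$. By \eqref{div} and \eqref{schur0},
$$
E_1(t,\phi)^2\lesssim\kappa^{-3}\log^2\kappa+\kappa^{-2}\int_1^tE_1(t',\phi)^2dt'.
$$
For small $c$, Gronwall's lemma gives $E_{16}(t,\phi)\lesssim\kappa^{-2/5}$ and $E_1(t,\phi)\lesssim\kappa^{-7/5}$. By interpolation $E_4(t,\phi)\lesssim\kappa^{-6/5}$, which improves the assumption. The last assertion of the theorem follows from $\|v_0\|_3\simeq\kappa^{-1}$.\qed

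\subsection{Proof of Theorem \ref{blue}}

We move the initial time to $0$. By assumption, $H^{\alpha\beta}\xi_\alpha\xi_\beta\ne0$ for some null covector $\xi$, and after a rotation $\xi=(-1,1,0,0)$.

\medskip\noindent{\bf Step 1. A plane solution.}
For functions of $(t,x^1)$, the Klein-Gordon equation has speeds $c_\pm(u)=\pm1+O(u)$, with $c_+'(0)=-\frac12H^{\alpha\beta}\xi_\alpha\xi_\beta\ne0$. Let $D_\pm=\del_t+c_\pm\del_1$, $p=D_-v$, and $q=D_+v$. Then
\begin{equation}\label{pq}
D_+p=(D_+c_-)\del_1v+O(|v|),\qquad D_-q=(D_-c_+)\del_1v+O(|v|),\qquad\del_1v=\frac{q-p}{c_+-c_-}.
\end{equation}
Set $a=T^{\mu-1}$, $h=a^2$, $\epsilon=e^{-2aT/3}$, and $z=x^1-t$. Choose $f,g\in C_c^\infty(-1,1)$ with $c_+'(0)f(z)=-z$ near $0$ and $g'(0)=1$. We give $u$ the data of $u^0=af(z)$, and we take $v=\epsilon h\,g(x^1/h)$ and $q=0$ at $t=0$.

Let $X_-,X_0,X_+$ be the $c_+$-characteristics issued from $-h,0,h$. As long as $X_-'>1$, the region $\{x^1\ge X_-(t)\}$ is a domain of determinacy. The system for $(u,(\del_t\pm\del_1)u,v,p,q)$ is diagonal and its speeds depend on $u$ only. So the solution stays smooth in this region as long as these unknowns stay small. Assume that, up to some time $t_*\le T$ and with a large constant $C_1$,
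$$
|p|+|q|\le C_1\epsilon,\qquad|u-u^0|+|\del(u-u^0)|\le\epsilon^{7/4}.
$$
For $|z|\le2h$ we then have $c_+=1-az+O(a^2z^2+\epsilon^{7/4})$. Since $\epsilon^{7/4}\ll ahe^{-aT}$, it follows that
$$
X_\pm(t)-t=\pm he^{-at}(1+o(1)),\qquad X_-'>1,
$$
for large $T$. The field $v$ vanishes for $x^1\ge X_+$, so $|v|\lesssim h\epsilon$. Moreover $D_+u=O(a^2)$ and $D_-u=O(a)$. By \eqref{pq}, $p$ varies by $O(a^2T\epsilon)=o(\epsilon)$ along $c_+$-characteristics. The $c_-$-characteristics cross the strip $X_-\le x^1\le X_+$ in time $O(h)$, so $q=o(\epsilon)$. The wave equation gives $|u-u^0|+|\del(u-u^0)|\lesssim T^2\epsilon^2$. The assumptions are improved, and the solution exists up to time $T$.

At that time $|p(X_0)|\ge\epsilon$ and $p(X_+)=0$, while $X_+-X_0\le e^{-aT}$. Hence $|\del_1p|\ge e^{aT/3}$ at some intermediate point. There we have $|\del^2v|\ge e^{aT/4}=\exp(T^\mu/4)$.

\medskip\noindent{\bf Step 2. Localization.}
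Call this plane solution $(\bar u,\bar v)$. For a large constant $C_2$, consider
$$
\mathcal D=\big\{0\le t\le T,\quad x^1\ge X_-(t),\quad|x-(T,0,0)|\le(1+C_2a)(T-t)+1\big\}.
$$
On $\mathcal D\cap\{t=0\}$, the plane data are supported where $|x^1|\le1$, and hence where $|(x^2,x^3)|\le b:=Ca^{1/2}T$. Multiply these data by a smooth cut-off in $(x^2,x^3)/b$ equal to $1$ on the unit disk. The weighted norm of the wave data is $O(ab^{1+s})=O(T^{-3\mu})$. That of the Klein-Gordon data is $O(T^C\epsilon)$.

Let $(u,v)$ be a smooth solution on $[0,T]\times\RR^3$ with these data. Then
$$
-\Box(u-\bar u)=Q(v+\bar v,v-\bar v),\qquad(K+\bar u\Hc)(v-\bar v)=-(u-\bar u)\Hc v .
$$
The lateral boundary of $\mathcal D$ moves inward and is non-timelike for both $\mathbf m$ and $\mathbf m-\bar uH$. The energy inequality thus gives $(u,v)=(\bar u,\bar v)$ in $\mathcal D$. Since $\mathcal D$ contains the point found in Step 1, with $x^2=x^3=0$, the theorem follows.\qed

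\end{document}
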